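\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{definition}
\declaretheorem[name=Theorem,parent=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Definition,sibling=thm]{defin}
\declaretheorem[name=Construction,sibling=thm]{con}
\declaretheorem[name=Remark,sibling=thm]{rem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\nC}{\mathsf{C}}
\newcommand{\Ov}{\mathsf{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tors}{Tors}
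\newcommand{\triright}{\noindent$\vartriangleright$ }
\newcommand{\trileft}{\hfill$\vartriangleleft$\medskip}

\title{Bruhat numbers and the volume of an acyclic complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pushkar and Tyomkin attached a non-zero scalar, the Bruhat number, to each finite bar in the barcode of a Morse function with distinct critical values. They proved that, up to sign, the alternating product of these numbers does not depend on the function if the manifold has no homology in intermediate degrees. We give a short proof, which does not deform the function and expresses the product through the orders of integral homology groups.

The proof rests on one identity in a top exterior power. The same identity gives their theorems on Reidemeister torsion and on the parity of crossings and negative cusps in a Cerf diagram. The bifurcations of the barcode never have to be classified.
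\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The context}
Let $f$ be a \emph{strong} Morse function on a compact manifold, that is, one with no two critical points on the same level. Number the critical points $c_1,\dots,c_N$ from bottom to top and write $\deg s$ for the index of $c_s$. Given a field $\F$, Barannikov \cite{Bar} matched some of them into disjoint pairs $(t,s)$ with $t<s$ and $\deg t=\deg s-1$.

Pushkar and Tyomkin \cite{PT} refined this matching. Once $f$ is \emph{oriented}, meaning that its descending discs are, each pair $(t,s)$ carries a \emph{Bruhat number} $\lambda(s)\in\F^*$. Other orientations change only the signs of these numbers. The main results of \cite{PT} concern the alternating product
\[
P(f)=\prod_{\text{pairs }(t,s)}\lambda(s)^{(-1)^{\deg s}} .
\]
The purpose of this paper is to derive them from a single observation in linear algebra.

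\subsection{The product of Bruhat numbers}
The first theorem is the invariance theorem of \cite{PT}, with the value of the invariant added.

\begin{restatable}{thm}{ThmMain}\label{thm:main}
Let $M$ be a closed $n$-manifold with $\Hh_k(M;\F)=0$ for $0<k<n$. Then every oriented strong Morse function $f$ on $M$ satisfies
\[
P(f)=\pm\prod_k\bigl(\#\Tors\Hh_k(M;\Z)\bigr)^{(-1)^{k+1}},
\]
all the factors being non-zero in $\F$. In particular, the class of $P(f)$ in $\F^*/\pm1$ is the same for all $f$.
\end{restatable}

For connected $M$, a ring homomorphism $\rho\colon\Z[\pi]\to\F$, where $\pi=\pi_1(M)$, gives twisted homology and twisted Bruhat numbers.

\begin{restatable}{thm}{ThmRT}\label{thm:rt}
Let $M$ be closed and connected, with $\Hh(M;\rho)=0$. For every oriented strong Morse function on $M$, the alternating product of the twisted Bruhat numbers represents the Reidemeister torsion of $M$ in $\F^*/\pm\rho(\pi)$.
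\end{restatable}

\subsection{One-parameter Morse theory}
Two pairs $(t,s)$ and $(t',s')$ with $t<t'$ \emph{overlap} if $t'<s<s'$. Let $\Ov$ count the couples of pairs that overlap, and put, as in \cite{PT},
\[
\tau'(f)=(-1)^{\Ov}P(f).
\]
For a generic path of oriented functions, let $\X$ be the number of crossings and $\nC$ the number of negative cusps in its Cerf diagram (see Subsection~\ref{subs:paths}).

\begin{restatable}{thm}{ThmPath}\label{thm:path}
Let $(M,\partial_0M,\partial_1M)$ be a compact cobordism with $\Hh(M,\partial_0M;\F)=0$. Along any generic path $\{f_\theta\}_{\theta\in[-1,1]}$ of oriented functions on it,
\[
\tau'(f_1)=(-1)^{\X+\nC}\,\tau'(f_{-1}).
\]
\end{restatable}

Taking $\F=\Q$ gives the following statement. It is due to Akhmet'ev, Repov\v{s} and Cencelj \cite{ARC} under restrictions on the manifold, and to \cite{PT} in general.

\begin{cor}
If a generic path of functions on a cylinder $V\times[0,1]$, with $V$ closed, begins and ends at functions without critical points, then $\X+\nC$ is even.
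\end{cor}

\subsection{The method}
An ordered basis $e$ of a chain complex $K$ has a volume $\vol(e)$, which is alternating in $e$ and invariant under unitriangular changes. An acyclic $K$ also has a volume $\omega_K$ that depends on no basis and no filtration. If $K$ is generated by the critical points of $f$, listed in their order, then
\begin{equation}\label{eq:key}
\vol(e)=\tau'(f)\,\omega_K .
\end{equation}
Theorem~\ref{thm:main} follows by computing the left side in a Smith basis. Theorem~\ref{thm:rt} holds because $\vol(e)/\omega_K$ is the torsion of $K$. The sign $(-1)^\X$ in Theorem~\ref{thm:path} appears because a crossing transposes two vectors of $e$.

\subsection{Related work}
We cite \cite{PT} by the subsections of its December 2020 version; see also the note \cite{PT2}. The proof of invariance in \cite[5.5]{PT} joins two functions by a generic path. It uses the list of bifurcations of pairs and numbers, a study of pairs of extremal degree, and Poincar\'e duality for Bruhat numbers. Theorem~\ref{thm:path} is deduced there from the same list. None of these tools is needed here, and no result of \cite{PT} is assumed.

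Several ideas do come from that paper. Up to sign, \eqref{eq:key} is its formula for the torsion of an enhanced complex \cite[2.8]{PT}. A remark in \cite[4.1]{PT} sketches a reading of $P(f)$ as a torsion, and a transposition of generators is used in \cite[5.4]{PT} for some of the bifurcations. Our contribution is to recognize $(-1)^\Ov$ as the sign that makes \eqref{eq:key} exact, so that all crossings are treated at once, and to bypass paths altogether in Theorem~\ref{thm:main}.

The remaining ingredients are classical. The homological description of the pairs is from \cite{LNV,Lau2}. Lemma~\ref{lem:basis} is a form of the usual reduction argument \cite{Bar,ELZ}; for uniqueness statements see \cite{MPS} and, including the pivot values, \cite{HGZH}. The volume $\omega_K$ is the standard trivialization of the determinant line of an acyclic complex \cite{KM}, and $(-1)^\Ov$ is the sign of a term in a Pfaffian. The relation between torsion and orders of homology groups, which we reprove, is well known; see \cite[Theorem 4.7]{Tur}.

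\subsection{Organization of the paper}
Section~\ref{sec:alg} contains the algebra and ends with \eqref{eq:key}. Theorems~\ref{thm:main} and~\ref{thm:rt} are proved in Section~\ref{sec:tors}, and Theorem~\ref{thm:path} in Section~\ref{sec:path}. The body of a construction is enclosed in $\vartriangleright$ and $\vartriangleleft$.

\section{Filtered complexes}\label{sec:alg}

In this section we define Bruhat numbers and prove \eqref{eq:key}. The symbol $\Hh$ denotes total homology. Bases are ordered and consist of homogeneous vectors.

\subsection{Pairs and Bruhat numbers}
The following notion imitates the filtration of singular chains by sublevel sets.

\begin{defin}
A \emph{Morse filtration} of a chain complex $\C$ over $\Z$ or $\F$ is a sequence of subcomplexes $0=\C^0\subset\dots\subset\C^N=\C$ such that each $\Hh(\C^s,\C^{s-1})$ is free of rank one, with a chosen generator $o_s$. The degree of $o_s$ is denoted by $\deg s$.
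\end{defin}

\begin{con}\label{con:pairs}
A Morse filtration over $\F$ determines pairs and their Bruhat numbers.
\end{con}

\triright Let $b(s)$ be the least $t\in\{0,\dots,s-1\}$ such that $o_s$ lifts to $\Hh_{\deg s}(\C^s,\C^t)$. If $t=b(s)>0$, we call $(t,s)$ a \emph{pair}. Consider the exact sequence
\[
\Hh(\C^s,\C^{t-1})\longrightarrow\Hh(\C^s,\C^t)\xrightarrow{\ \delta\ }\Hh(\C^t,\C^{t-1})=\F\,o_t .
\]
The lifts of $o_s$ form an affine space, and $\delta$ vanishes nowhere on it because $t$ is minimal. An affine function without zeros is constant. So $\delta$ sends every lift to the same element $\lambda(s)\,o_t$, where $\lambda(s)\in\F^*$, and $\deg t=\deg s-1$. \trileft

This is the definition of \cite[2.3]{PT} in other words. Indeed, $o_s$ lifts to $\Hh(\C^s,\C^t)$ exactly when its boundary in $\Hh(\C^{s-1})$ comes from $\Hh(\C^t)$, and $\lambda(s)$ is the leading coefficient of that boundary. We define $P$ and $\tau'$ by the formulas of the Introduction. Two properties are immediate.

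\begin{itemize}
\item[(L)] \emph{Locality.} Whether $(t,s)$ is a pair, and its number if so, depend only on the relative homology of the four terms $\C^{t-1}\subset\C^t\subset\C^{s-1}\subset\C^s$, with its exact sequences and the generators $o_t,o_s$.
\item[(N)] \emph{Naturality.} A filtered chain map sending each $o_s$ to $o_s$ is an isomorphism on all $\Hh(\C^s,\C^t)$, by the five lemma. Over $\F$ it therefore preserves pairs and numbers.
\end{itemize}

\subsection{Finite models}
A \emph{model} of a Morse filtration, over $\Z$ or $\F$, is a sequence of homogeneous chains $e_s\in\C^s$ such that $e_s$ represents $o_s$ and $\partial e_s\in K^{s-1}$. Here $K^s$ is the span of $e_1,\dots,e_s$. No non-zero multiple of $e_s$ lies in $\C^{s-1}$, so $e$ is a basis of $K=K^N$. The $K^s$ form a Morse filtration with generators $[e_s]$, and (N) applies to the inclusion $K\subset\C$.

\begin{lem}\label{lem:model}
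Suppose $e_1,\dots,e_{s-1}$ have been chosen, and let $D\in\C^s$ represent $o_s$. Then one can take $e_s=D-w$ for some $w\in\C^{s-1}$. In particular, models exist.
\end{lem}

\begin{proof}
By (N), the map $\Hh(K^{s-1})\to\Hh(\C^{s-1})$ is onto. Hence the cycle $\partial D\in\C^{s-1}$ equals $z+\partial w$ with $z\in K^{s-1}$ and $w\in\C^{s-1}$.
\end{proof}

\subsection{Barannikov bases}
For the rest of the section, $K$ is a complex over $\F$ with a basis $e$, and the spans $K^s$ of its initial segments are subcomplexes.

\begin{lem}\label{lem:basis}
The pairs of $K$ are disjoint. There is a basis $x_s\in e_s+K^{s-1}$ such that $\partial x_s=\lambda(s)x_t$ for each pair $(t,s)$, while all other $x_s$ are cycles. In particular, if $K$ is acyclic, every index belongs to a pair.
\end{lem}

\begin{proof}
By the definition of $b$, we can choose a homogeneous $x_s\in e_s+K^{s-1}$ with $\partial x_s\in K^{b(s)}$. If $b(s)=0$, it is a cycle. If $b(s)=t>0$, then $\partial x_s\in\lambda(s)e_t+K^{t-1}$.

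If also $b(s')=t$ for some $s'<s$, the boundary of $x_s-\frac{\lambda(s)}{\lambda(s')}x_{s'}$ lies in $K^{t-1}$, contrary to the minimality of $b(s)$. Next, $\lambda(s)^{-1}\partial x_s$ is a cycle in $e_t+K^{t-1}$, so $b(t)=0$. Thus the pairs are disjoint, and we may take this cycle as $x_t$. The unpaired $x_s$ then give a basis of $\Hh(K)$.
\end{proof}

\begin{rem}
The resulting matrix of $\partial$ is unique. Let $x_s\in e_s+K^{s-1}$ be any basis in which this matrix has at most one non-zero entry in each row and column. If $\partial x_s=\mu x_t\ne0$, then $x_t$ has coefficient $\mu$ in the boundary of every element of $x_s+K^{s-1}$. So $t=b(s)$ and $\mu=\lambda(s)$. If $\partial x_s=0$, then $b(s)=0$. This recovers the classification theorem of \cite[2.4]{PT} and, for a two-term complex, the enhanced Bruhat decomposition.
\end{rem}

\subsection{Volumes}
Write $K=K_\ev\oplus K_\od$ according to the parity of degree. Given a basis $x$ of $K$, let $\hat x_i$ be $x_i$ if its degree is even, and the covector $x_i^*$ of the dual basis if its degree is odd. Put
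\[
\vol(x)=\hat x_1\wedge\dots\wedge\hat x_N\in\Lambda^N(K_\ev\oplus K_\od^*).
\]
This is a non-zero element of a line, and it obeys two rules.
\begin{itemize}
\item[(V1)] Permuting the basis multiplies $\vol$ by the sign of the permutation.
\item[(V2)] Applying a degree-preserving automorphism $g$ to the basis multiplies $\vol$ by $\det(g|K_\ev)/\det(g|K_\od)$.
\end{itemize}

\begin{con}\label{con:omega}
An acyclic complex $K$ has a canonical volume $\omega_K$, which depends neither on a basis nor on a filtration.
\end{con}

\triright Let $Z$ be the space of cycles, so that $\partial\colon K/Z\to Z$ is an isomorphism. Choose homogeneous $u_1,\dots,u_m$ projecting to a basis of $K/Z$, and set
\[
\omega_K=\vol(\partial u_1,u_1,\dots,\partial u_m,u_m).
\]
Let $u'$ be another choice. Exchanging two blocks $(\partial u_i,u_i)$ is an even permutation, so we may assume $\deg u'_i=\deg u_i$. The automorphism $g$ taking the first basis to the second commutes with $\partial$. Its actions on $K_\ev/Z_\ev$ and $K_\od/Z_\od$ are thus conjugate to those on $Z_\od$ and $Z_\ev$. Both determinants in (V2) equal $\det(g|Z)$, so the volume is the same. \trileft

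By (V2), a basis $y_1,u_1,\dots,y_m,u_m$ with $\partial u_i=\mu_iy_i$ and $\mu_i\ne0$ satisfies
\begin{equation}\label{eq:split}
\vol(y_1,u_1,\dots,y_m,u_m)=\prod_i\mu_i^{(-1)^{\deg u_i}}\cdot\omega_K .
\end{equation}

\begin{prop}\label{prop:key}
If $K$ is acyclic, then $\vol(e)=\tau'\,\omega_K$.
\end{prop}

\begin{proof}
Take the basis $x$ of Lemma~\ref{lem:basis}. It differs from $e$ by a unitriangular change, so $\vol(e)=\vol(x)$. List the pairs in one row: $t_1,s_1,\dots,t_m,s_m$. This is a permutation of $1,\dots,N$. Two pairs contribute $0$ or $4$ inversions if one lies entirely below the other, $2$ if they are nested, and $1$ or $3$ if they overlap. Its sign is therefore $(-1)^\Ov$. By (V1) and \eqref{eq:split},
\[
\vol(x)=(-1)^\Ov\vol(x_{t_1},x_{s_1},\dots,x_{t_m},x_{s_m})=(-1)^\Ov P\,\omega_K. \qedhere
\]
\end{proof}

\section{The product of Bruhat numbers}\label{sec:tors}

In this section we apply Proposition~\ref{prop:key} to a single function.

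\subsection{Setup}\label{subs:setup}
The manifold $M$ is closed or is a compact cobordism. In the second case, functions map $M$ to $[0,1]$, take the value $i\in\{0,1\}$ exactly on $\partial_iM$, and have no critical points on the boundary.

For a strong Morse function $f$, choose regular values
\[
r_0<f(c_1)<r_1<\dots<f(c_N)<r_N
\]
and put $M^s=\{f\leqslant r_s\}$. We take $M^N=M$. The set $M^0$ is empty or deformation retracts onto $\partial_0M$. Up to homotopy, $M^s$ is $M^{s-1}$ with the descending disc of $c_s$ attached \cite[\S3]{Mil}. So this disc, once oriented, gives a generator $o_s$ of $\Hh(M^s,M^{s-1};\Z)\cong\Z$.

The singular complexes of the pairs $(M^s,M^0)$ thus form a Morse filtration, over $\Z$ or over $\F$. The pairs and numbers of $f$ are those of this filtration over $\F$. By (N) they do not depend on the choice of the $r_s$.

\subsection{Manifolds without intermediate homology}
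We begin with an acyclic range of levels.

\begin{prop}\label{prop:orders}
Suppose that $\Hh(M^m,M^l;\F)=0$. Then the indices in $(l,m]$ are paired among themselves, and the alternating product of the numbers of these pairs is
\[
\pm\prod_k\bigl(\#\Hh_k(M^m,M^l;\Z)\bigr)^{(-1)^{k+1}},
\]
the orders being finite and non-zero in $\F$.
\end{prop}

\begin{proof}
Take a model $(K,e)$ of the integral singular complex of $(M^m,M^l)$. By (N) and (L), the complex $K\otimes\F$ is acyclic and has the pairs and numbers that $f$ has inside $(l,m]$. The first claim follows from Lemma~\ref{lem:basis}.

By the Smith normal form, $K$ is a direct sum of complexes $\Z$ and $\Z\xrightarrow{d}\Z$ with $d\geqslant1$. Since $K\otimes\F$ is acyclic, only the second kind occurs, and each $d$ is non-zero in $\F$. So $K$ has a basis $y_1,u_1,y_2,u_2,\dots$ with $\partial u_i=d_iy_i$, and $\#\Hh_k(K)$ is the product of the $d_i$ with $\deg u_i=k+1$. An integral change of basis has determinant $\pm1$ in each degree. Hence, over $\F$,
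\[
\vol(e)=\pm\vol(y_1,u_1,y_2,u_2,\dots)=\pm\prod_i d_i^{(-1)^{\deg u_i}}\cdot\omega_{K\otimes\F}
\]
by \eqref{eq:split}. Compare this with Proposition~\ref{prop:key}.
\end{proof}

\ThmMain*

\begin{proof}
The filtered singular complex is the direct sum of those of the components of $M$, so both sides are multiplicative over components. We may assume that $M$ is connected and, the case of a point being trivial, that $n\geqslant1$. Then $M^1$ is a disc and $M^{N-1}$ is the complement of an open disc. Put $m=N-1$ if $M$ is orientable and $m=N$ otherwise. In both cases
\[
\Hh_k(M^m,M^1;\Z)\cong
\begin{cases}
\Hh_k(M;\Z), & 0<k<n,\\
0, & \text{otherwise.}
\end{cases}
\]
For $0<k<n$ we have $\Hh_k(M;\Z)\otimes\F\subset\Hh_k(M;\F)=0$. So these groups are finite, of orders non-zero in $\F$, and $\Hh(M^m,M^1;\F)=0$ by the universal coefficient theorem. The groups $\Hh_0(M;\Z)$ and $\Hh_n(M;\Z)$ have no torsion. Proposition~\ref{prop:orders} now gives the required product over the pairs inside $(1,m]$.

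These pairs use up all indices in $(1,m]$. The only other candidate is $(1,N)$, when $M$ is orientable. But then the fundamental class lifts $\pm o_N$ to $\Hh_n(M;\F)$, so $b(N)=0$.
\end{proof}

\subsection{Reidemeister torsion}
Let $M$ be closed and connected. Twisted chains are the chains of the universal cover tensored with $\F$ by means of $\rho$. A lift of the descending disc of $c_s$ generates $\Hh(M^s,M^{s-1};\rho)$, so we again have a Morse filtration. Its Bruhat numbers are the \emph{twisted} ones. Other lifts multiply them by elements of $\rho(\pi)$.

Suppose that $\Hh(M;\rho)=0$. Take any finite CW-decomposition of $M$. Let $K$ be its twisted cellular complex, with a basis $e$ of lifted oriented cells. In degree $k$, let $\Delta_k$ be the determinant of the matrix expressing the basis of Construction~\ref{con:omega} in terms of $e$. The \emph{Reidemeister torsion} of $M$ is the class of $\prod_k\Delta_k^{(-1)^{k+1}}$ in $\F^*/\pm\rho(\pi)$; for the correctness of this definition see \cite{Tur,Cha}. By (V1) and (V2), it is the class of $\vol(e)/\omega_K$.

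To relate cells to critical points we quote a geometric theorem. It is used only in this subsection.

\begin{thm}[{\cite[Remark 3]{Lau1}, \cite[Theorem 3.8]{Qin}}]\label{thm:cw}
Let $f$ be a Morse function on a closed manifold $M$. Choose a metric that is Euclidean in Morse coordinates near each critical point and makes the gradient Morse--Smale. Then the descending manifolds are the open cells of a CW-decomposition of $M$. Those of the critical points below a given regular value form a subcomplex.
\end{thm}

Such metrics exist by \cite{Sm}.

\ThmRT*

\begin{proof}
Use the decomposition of Theorem~\ref{thm:cw}, and let $Y^s\subset M^s$ be the union of the cells of $c_1,\dots,c_s$. The inclusion sends the class of the $s$-th lifted cell $e_s$ to $o_s$. By (N), the filtrations $Y^s$ and $M^s$ have the same twisted pairs and numbers. The cellular complex $K$ computes the groups $\Hh(Y^s,Y^t;\rho)$ with their exact sequences, so it has these pairs and numbers too. By Proposition~\ref{prop:key}, their alternating product is $\pm\vol(e)/\omega_K$.
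\end{proof}

\begin{rem}
In \cite[4.3]{PT} the twisted numbers are read from a CW-complex $Y$ built one cell at a time, with a homotopy equivalence $Y\to M$ that takes $Y^s$ into $M^s$ and the $s$-th cell to $o_s$. The argument above applies to this map, so the two definitions agree. The folklore fact used in \cite{PT}, that this equivalence is simple, could replace Theorem~\ref{thm:cw}.
\end{rem}

\section{Paths of functions}\label{sec:path}

In this section we prove Theorem~\ref{thm:path}.

\subsection{Generic paths}\label{subs:paths}
A generic path $\{f_\theta\}$ consists of strong Morse functions except at finitely many interior moments. At each of them exactly one event takes place \cite{Cerf}:
\begin{enumerate}
\item a \emph{crossing}, where the function is Morse and two critical values pass through each other;
\item a \emph{cusp}, where the critical values are distinct and two Morse critical points are born from, or die in, a single degenerate one.
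\end{enumerate}
A non-degenerate critical point moves smoothly with $\theta$, and the path is \emph{oriented} if the descending discs are oriented continuously along each such arc.

Near a cusp, let $c_s$ and $c_{s+1}$ be the two points concerned. The \emph{sign} of the cusp is their incidence number $\varepsilon$. It is defined by $\delta o_{s+1}=\varepsilon o_s$, where $\delta\colon\Hh(M^{s+1},M^s;\Z)\to\Hh(M^s,M^{s-1};\Z)$ is the connecting homomorphism. We shall see that $\varepsilon=\pm1$.

\subsection{Crossings and cusps}
It remains to follow $\tau'$ through one event.

\ThmPath*

\begin{proof}
Fix a moment $\theta_0$, and choose a regular value of $f_{\theta_0}$ slightly below each of its critical values. These values stay regular for $\theta$ near $\theta_0$. After composing $f_\theta$ with an ambient isotopy, we may assume that their sublevel sets do not depend on $\theta$. Together with $M$ they form a fixed filtration.

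Each non-degenerate critical point of $f_{\theta_0}$ lies in some step $A\subset B$ of this filtration. By the Morse lemma with parameters, it has a descending disc for $f_\theta$ that varies continuously and has boundary in $A$. The class of this disc in $\Hh(B,A)$ does not depend on $\theta$. If $f_{\theta_0}$ is strong Morse, it follows that $\tau'$ is constant near $\theta_0$. Otherwise, let $A\subset B$ be the step where the event happens.

\emph{A cusp multiplies $\tau'$ by its sign.} By symmetry it suffices to treat a birth. Before it there are no critical points between $A$ and $B$, so $\Hh(B,A;\Z)=0$. After it, $A=M^{s-1}$ and $B=M^{s+1}$. Hence the map $\delta$ above is an isomorphism, $\varepsilon=\pm1$, and $(s,s+1)$ is a pair with number $\varepsilon$.

Every other critical point is alone in its step of the fixed filtration. By (L), the old pairs persist with their numbers. By acyclicity they contain all the old points, so the list of pairs is complete. The new pair consists of consecutive indices and overlaps nothing. Thus $\tau'$ is multiplied by $\varepsilon$.

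\emph{A crossing multiplies $\tau'$ by $-1$.} Let $f_-$ and $f_+$ be functions just before and just after the event. Let $p,q$ be the two critical points, with $p$ lower for $f_-$ and $q$ lower for $f_+$. The two filtrations differ in one term only:
\[
A\subset M^s_-\subset B\qquad\text{and}\qquad A\subset M^s_+\subset B .
\]
We construct one complex that serves both. Choose a model $e_1,\dots,e_{s-1}$ up to the level of $A$. Take the descending disc of $p$ for $f_-$, which lies in $M^s_-$, and that of $q$ for $f_+$, which lies in $M^s_+$. By Lemma~\ref{lem:model}, we can correct them by chains in $A$ to get chains $e_p,e_q$ with boundaries in $K^{s-1}$.

The classes of the discs in $\Hh(B,A)$ do not depend on $\theta$. So $e_q$ also represents the generator of $\Hh(B,M^s_-)$ for $f_-$, and $e_p$ the generator of $\Hh(B,M^s_+)$ for $f_+$. Above $B$ the filtrations and generators agree, and we continue with the same chains for both. The sequences
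\[
(e_1,\dots,e_{s-1},e_p,e_q,e_{s+2},\dots,e_N),\qquad
(e_1,\dots,e_{s-1},e_q,e_p,e_{s+2},\dots,e_N)
\]
are then models for $f_-$ and $f_+$. They span the same acyclic complex $K$, and their volumes are opposite by (V1). Proposition~\ref{prop:key} gives $\tau'(f_+)=-\tau'(f_-)$.
\end{proof}

\end{document}
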